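\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cC}{\mathcal C}

\title{Unimodular random graphs quasi-isometric to minor-free graphs are sofic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a unimodular random graph is sofic if it is almost surely quasi-isometric to a planar graph, or more generally to a graph with no infinite clique minor. Nothing is assumed about the degrees, the number of ends, or invariance of the quasi-isometry. This answers a question of Ishikura, which was open even for one-ended graphs, and extends the known soficity theorems for planar and minor-excluded graphs. The proof shows that after deleting an arbitrarily sparse invariant set of edges, such a graph has a unimodular cover of bounded tree-width that agrees with it on large balls.
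\end{abstract}

\section{Introduction, definitions}

\subsection{Results and motivation}

Call a connected locally finite graph \emph{coarsely minor-free} if it is quasi-isometric to a connected graph that does not have the countably infinite clique $K_\omega$ as a minor. This includes every such graph that is quasi-isometric to a planar graph, or to a graph excluding some finite minor. The remaining definitions are in Subsection \ref{definitions}. Our main result is the following.

\begin{theorem}\label{sofic}
Every unimodular random graph that is almost surely coarsely minor-free is sofic. So is every unimodular marking of it.
\end{theorem}

Unimodular random graphs of bounded tree-width are known to be sofic, and we reduce to this case. Say that a unimodular random graph $(\Gamma,o)$ is \emph{tame} if for every $r$ and $\varepsilon>0$ there are an invariant edge set $D$ and an invariant normal cover of $\Gamma-D$ such that
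\begin{itemize}
\item $o$ is incident to $D$ with probability at most $\varepsilon$;
\item every cycle of length at most $r$ in $\Gamma-D$ lifts to a cycle;
\item the degrees and the tree-width of the cover are bounded by a constant.
\end{itemize}
Theorem \ref{sofic} is a consequence of the next structural statement.

\begin{theorem}\label{main}
Every unimodular random graph that is almost surely coarsely minor-free is tame.
\end{theorem}

Aldous and Lyons \cite{AL} asked whether all unimodular random graphs are sofic. They are not \cite{BCLV,BCV}, and even the Cayley diagram of a hyperbolic group need not be \cite{ST}. So one would like to know which geometric conditions force soficity. Angel, Hutchcroft, Nachmias and Ray \cite{AHNR} proved it for simply connected planar maps, and Tim\'ar \cite{T} for one-ended planar graphs. Jard\'on-S\'anchez \cite{J}, building on Conley, Gaboriau, Marks and Tucker-Drob \cite{CGMT}, treated accessible planar graphs, and Ishikura \cite{I} all planar graphs. Graphs excluding a finite minor were handled by Sol\'e-Pi \cite{S} in the one-ended case, and by Xiang and Zou \cite{XZ} in general.

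All these hypotheses can be destroyed by local changes: the square grid with both diagonals added to every square already has a $K_\omega$ minor. Ishikura \cite{I} asked whether being quasi-isometric to a planar graph is enough, and noted that this was open even with one end. Xiang and Zou \cite{XZ} asked for substantially weaker geometric conditions than excluding a fixed minor. Theorem \ref{sofic} answers the first question and supplies such a condition.

The difficulty is that the quasi-isometry need not be invariant, so there is no unimodular minor-free graph to which the earlier theorems could be applied. For quasi-transitive graphs, MacManus \cite{M1,M2} overcame this by proving accessibility. Unimodular planar graphs can be inaccessible \cite{J}, so we need a different route.

We cut the graph along edge cuts of size at most $k$, for a large $k$. A resulting piece is either tame for an elementary reason, or it admits a non-invariant map to a plane graph, which we call a chart. The central point is that the closed walks that are contractible in the sphere punctured at the ends of the piece do not depend on the chart (Proposition \ref{canonical}). They therefore define an invariant cover, which has bounded tree-width once a sparse set is removed. To glue these covers we must delete a bounded number of edges near each cut of size comparable to $k$. The density of these cuts tends to $0$.

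Several ingredients are borrowed. Approximation by covering spaces is Ishikura's approach to the planar case \cite{I}. Charts are found by moving away from a vortex and taking a pointed limit, as MacManus \cite{M2} does for quasi-transitive graphs. The nested cuts are those of Dicks and Dunwoody \cite{DD}, and the bound on their density is a measured version of Linnell's inequality \cite{L}. The use of one-ended forests to lower the dimension follows \cite{CGMT}.

Davies \cite{D} proved that countable string graphs (intersection graphs of curves in the plane) and complete Riemannian planes are quasi-isometric to planar graphs. Hence we obtain the following.

\begin{corollary}
A unimodular random graph is sofic if it is almost surely a string graph, or almost surely quasi-isometric to a complete Riemannian plane.
\end{corollary}

The next theorem combines the treeability of graphings of bounded tree-width \cite{CPTT,J} with the soficity of treeable equivalence relations \cite{EL}.

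\begin{theorem}[\cite{CPTT,EL,J}]\label{twsofic}
A unimodular random marked graph of bounded degree and bounded tree-width is sofic.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{sofic}]
Fix a radius $s$, and apply Theorem \ref{main} with $r=2s+1$. Let $(\tilde\Gamma,\tilde o)$ be the cover of the component of $o$, with the marks lifted. It is unimodular. Indeed, the deck group acts simply transitively on each fibre. So for a mass transport $f$ on the cover, summing $f(\tilde x,\tilde y)$ over the lifts of $y$ with $\tilde x$ fixed gives the same number as summing it over the lifts of $x$ with $\tilde y$ fixed. This number is a mass transport on $\Gamma$.

By Theorem \ref{twsofic} the cover is sofic. Its $s$-ball around $\tilde o$ is isomorphic to $B(\Gamma,o,s)$ unless the latter contains a vertex incident to $D$. By mass transport, this has probability at most ${\bf P}(|B(\Gamma,o,2s)|>N)+N\varepsilon$ for every $N$. Thus $\Gamma$ is a local weak limit of sofic graphs, and so it is sofic.
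\end{proof}

Our method needs the minor-free graph as a witness. It does not decide whether excluding a fat minor implies soficity, or whether having a drawing with boundedly many crossings per edge does.

\subsection{Unimodular random graphs, soficity, covers}\label{definitions}

We write $B(\Gamma,x,r)$ for the ball of radius $r$ around $x$, and $\partial_\Gamma A$ for the set of edges with exactly one endpoint in $A$. A random connected locally finite rooted graph $(\Gamma,o)$, possibly marked, is \emph{unimodular} if
\[
{\bf E}\sum_x f(\Gamma,o,x)={\bf E}\sum_x f(\Gamma,x,o)
\]
for every nonnegative Borel function $f$ of doubly rooted graphs. It is \emph{sofic} if it is a local weak limit of uniformly rooted finite graphs.

Every vertex carries an infinite sequence of i.i.d.\ uniform labels, so fresh randomness is always available. An object is \emph{invariant} if it is obtained from the labelled graph measurably and without reference to the root. The \emph{density} of an invariant family of finite vertex sets is ${\bf E}\sum_{S\ni o}1/|S|$. Deleting a vertex means deleting the edges at it.

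Consider an invariant family of connected subgraphs such that the number of members containing $o$ has finite mean. Biasing by this number and choosing one of these members uniformly gives a unimodular random graph, so theorems about unimodular graphs apply to the members. If the edges deleted from the members meet the root with small enough probability under this law, then their union meets $o$ with small probability.

A \emph{normal cover} of a graph is given by a normal subgroup of the fundamental group of each component. The closed walks that lift to closed walks are exactly those in the subgroup. The tree-width of an infinite graph is the supremum of the tree-widths of its finite subgraphs.

An end is \emph{thick} if it contains infinitely many disjoint rays. We use Halin's classical results (see \cite[Chapter 8]{Di}). If an end of a locally finite graph is not thick, then for some $d$ it contains at most $d$ disjoint rays, and every finite set can be separated from it by at most $d$ vertices. A graph with a thick end has infinite tree-width.

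A two-ended unimodular graph of bounded degree has no thick end. Indeed, by mass transport, the end-separating sets of least diameter occur arbitrarily far in both directions.

\begin{theorem}[Conley, Gaboriau, Marks, Tucker-Drob \cite{CGMT}]\label{forest}
A unimodular random graph that is almost surely infinite and not two-ended has an invariant spanning forest all of whose trees are one-ended.
\end{theorem}

\section{Decomposing along small cuts}\label{sec_cuts}

In this section $G$ is a unimodular random graph with degrees at most $\Delta$, where $\Delta\ge2$.

\subsection{Some tools: nested cuts, structure trees}

A \emph{cut} is a nonempty proper subset $A$ of $V(G)$ with $\partial A$ finite, and its \emph{size} is $|\partial A|$. In families of cuts we identify a cut with its complement. Two cuts $A,B$ \emph{cross} if the four \emph{corners} $A\cap B$, $A\cap B^c$, $A^c\cap B$, $A^c\cap B^c$ are nonempty. Otherwise they are \emph{nested}. A cut is \emph{irreducible} if it is not in the Boolean algebra generated by the cuts of smaller size.

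Both sides of an irreducible cut are connected. Hence every edge lies in only finitely many irreducible cuts of a given size \cite[Proposition 4.1]{TW}. If an irreducible cut $B$ crosses $A$, then $\partial B$ meets every connected subgraph containing $\partial A$. So $A$ crosses only finitely many irreducible cuts of a given size.

\begin{lemma}[cf.\ \cite{DD}]\label{nested}
There are invariant families $\cC_1\subset\cC_2\subset\cdots$ of pairwise nested irreducible cuts such that the cuts added at step $k$ have size $k$, and the Boolean algebra generated by $\cC_k$ contains every cut of size at most $k$.
\end{lemma}

\begin{proof}
Given $\cC_{k-1}$, use the labels to colour the irreducible cuts of size $k$ with natural numbers, so that crossing cuts get different colours. Go through the colours in order, adding each cut that is nested with all those present. This defines $\cC_k$.

Suppose that some cut $A$ of size $k$ is outside the algebra. By induction every such cut is irreducible, and we choose one that crosses the fewest members of $\cC_k$. As $A$ was not added, it crosses some $B\in\cC_k$, of size $m\le k$. A cut nested with both $A$ and $B$ is nested with their corners, so every corner crosses fewer members than $A$ does. Thus a corner outside the algebra has size greater than $k$. By submodularity, the opposite corner then has size less than $m$.

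We may assume that $A\cap B$ is outside the algebra. Then $A^c\cap B^c$ has size less than $m$, and lies in the algebra. So $A^c\cap B$ is outside it, and $A\cap B^c$ has size less than $m$. Now $B^c$ is a union of two smaller cuts, which contradicts irreducibility.
\end{proof}

Let $\cC$ be a nested family such that every edge lies in finitely many of its cuts. Then there are a \emph{structure tree} $T$ and a map $\nu:V(G)\to V(T)$, see \cite{DD}. The edges of $T$ correspond bijectively to the members of $\cC$, the two sides of a cut being the $\nu$-preimages of the two sides of its edge. A node outside the image of $\nu$ has degree at least $3$.

The density of a family of cuts is computed by identifying $A$ with the set of endpoints of $\partial A$.

\begin{lemma}\label{density}
The density $\delta_k$ of $\cC_k$ is at most $3\Delta/2$. In particular, the increasing sequence $\delta_k$ converges.
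\end{lemma}

\begin{proof}
By monotone convergence it suffices to bound the density $\delta$ of the subfamily of cuts whose boundary has diameter at most $M$. Let $(T,\nu)$ be the structure tree of this subfamily. An edge $xy$ of $G$ determines the path in $T$ from $\nu(x)$ to $\nu(y)$. These paths have bounded length, and each edge of $T$ lies on at least one and on boundedly many of them.

We use von Neumann dimension (see \cite{Ga} and \cite[Section 5]{AL}), for which the $\ell^2$-space of an invariant family has dimension equal to its density. Summation along the above paths is a bounded equivariant operator from the antisymmetric $\ell^2$-functions on the edges of $T$ to those on the edges of $G$. Its domain has dimension $\delta$, and its target has dimension at most $\Delta/2$.

An element $\theta$ of the kernel is the gradient of a unique function $f$ on $V(T)$ that vanishes on the image of $\nu$, because $G$ is connected. For a node $t$ and an edge of $T$ at $t$, estimate $f(t)$ along one of the above paths through this edge. Summing the squares gives
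\[
\sum_t\deg(t)f(t)^2\le C\|\theta\|^2
\]
with $C=C(\Delta,M)$. So $f$ also vanishes at the nodes of infinite degree. Hence $\theta\mapsto f$ embeds the kernel into $\ell^2(U)$, where $U$ is the set of nodes of finite degree outside the image of $\nu$. These nodes have degree at least $3$, so by mass transport $U$ has density at most $2\delta/3$. Therefore $\delta\le\Delta/2+2\delta/3$.
\end{proof}

Fix $r\ge1$ and a structure tree $(T,\nu)$ of a family $\cC$. Let $T_x$ be the finite subtree spanned by $\nu(B(G,x,r))$. The \emph{bags}
\[
V_t=\{x: t\in T_x\}
\]
form a tree-decomposition of $G$, and $B(G,x,r)\subset V_{\nu(x)}$. Its adhesion sets will be called \emph{walls}. The wall of a cut $A$ consists of the vertices whose $r$-ball meets both $A$ and $A^c$, so it has at most $\Delta^{r+1}|\partial A|$ vertices. The \emph{pieces} are the components of the graphs $G[V_t]$.

A vertex set $Q$ is \emph{$k$-inseparable} if every cut of size at most $k$ contains either finitely many or all but finitely many vertices of $Q$. For each member of $\cC$, a given bag lies on one side, apart from vertices in the wall. The property of containing a finite or cofinite part of the bag passes to Boolean combinations. So if $\cC\supset\cC_k$, all pieces are $k$-inseparable.

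\subsection{Gluing covers}

\begin{lemma}\label{glue}
Let $G'$ be a spanning subgraph of $G$ in which every wall induces components with at most $M$ vertices. Suppose that each $G'[V_t]$ is given a normal cover of tree-width at most $w$, in which all closed walks inside the walls at $t$ lift to closed walks. Take the cover of $G'$ whose subgroup is normally generated by the subgroups of all these covers. Then its tree-width is at most $(w+1)\Delta^{M+1}$.
\end{lemma}

\begin{proof}
We may work in one component of $G'$. Take disjoint copies of the graphs $G'[V_t]$, and for each wall $W$ join its two copies by the cylinder $G'[W]\times[0,1]$. The projection of this space to $G'$ is a homotopy equivalence, since a vertex $x$ has preimage $T_x$, and an inner point of an edge $xy$ has preimage $T_x\cap T_y$.

This is a graph of spaces \cite{SW}. Its vertex spaces are the components of the bags, and its edge spaces are the components of the walls. Attach discs to the vertex spaces along the given subgroups. The edge spaces then have trivial image in the vertex groups. So the resulting fundamental group is that of a graph of groups with trivial edge groups, and the vertex groups inject into it.

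Consequently the cover of $G'$ has a tree-decomposition along the Bass--Serre tree. Its parts are copies of components of the given covers, and its adhesion sets are copies of components of walls. Decompose each part with width at most $w$, and replace each bag of this decomposition by its $M$-neighbourhood in the part. Each adhesion set now lies in a bag on both of its sides, so the decompositions can be joined.
\end{proof}

\begin{lemma}\label{thin}
If $G$ has no thick end almost surely, then $G$ is tame.
\end{lemma}

\begin{proof}
We first show that every edge $xy$ lies in finitely many cuts of $\cC=\bigcup_k\cC_k$. The sides of these cuts that contain $x$ form a chain. If there are infinitely many, then after possibly swapping $x$ and $y$ we find a strictly increasing sequence $A_1\subset A_2\subset\cdots$ of them. Let $U$ be its union. Every edge of $\partial U$ lies in $\partial A_n$ for all large $n$. If $\partial U$ were finite, we would get $U=A_n$ for all large $n$, since both sides of $A_n$ are connected.

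So $\partial U$ is infinite, and it accumulates at an end. This end is not thick. Hence for some $d$ there is a cut $B$ of size at most $d$ such that $B$ and $B^c$ each span more than $d$ edges of $\partial U$. For large $n$, both $A_n\cap B$ and $A_n\cap B^c$ then have smaller size than $A_n$. This contradicts irreducibility.

Thus $\cC$ has a structure tree. Given $r$, form its bags. Each piece is $k$-inseparable for every $k$, so all its rays lie in one end of $G$. It therefore has a finite bound on its number of disjoint rays. By Menger's theorem, each vertex of an infinite piece is separated from infinity, within the piece, by infinitely many disjoint sets of bounded size.

Delete each vertex independently with probability $\eta>0$. Then all bags induce finite components only. Next delete all vertices that lie in such a component with more than $M$ vertices, or in a wall with more than $M$ vertices. Every vertex lies in finitely many bags, so the total deletion probability is small when $\eta$ is small and $M$ is large. Apply Lemma \ref{glue}, with each bag covered by itself. Every cycle of length at most $r$ lies in a bag, so it lifts to a cycle.
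\end{proof}

\section{A canonical cover of a highly connected piece}

\subsection{Some tools: rewirings, the Diestel--Thomas theorem}

A \emph{$\lambda$-rewiring} of $\Gamma$ is a graph $H$ on $V(\Gamma)$ such that vertices adjacent in either graph are at distance at most $\lambda$ in the other. For $P\subset V(H)$, let $H^P$ be the graph on $P$ in which two vertices are adjacent if $H$ has a path between them with no inner vertex in $P$.

\begin{lemma}\label{rewire}
A coarsely minor-free graph $\Gamma$ has a $\lambda$-rewiring with no $K_\omega$ minor, for some integer $\lambda$.
\end{lemma}

\begin{proof}
Let $f$ be a quasi-isometry to a graph with no $K_\omega$ minor. For each edge of $\Gamma$, choose a shortest path between the images of its endpoints. These paths have bounded length. In their union, assign each vertex to a nearest point of $f(V(\Gamma))$, breaking ties by a fixed enumeration of these points. The classes are connected, and we contract them. Identify the class of $u$ with one vertex of $f^{-1}(u)$, and attach the other vertices of $f^{-1}(u)$ to it as leaves.
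\end{proof}

\begin{theorem}[Diestel, Thomas \cite{DT}]\label{DT}
A graph has no $K_\omega$ minor if and only if it has a tree-decomposition with the following two properties. The adhesion sets are finite, and their sizes have finite lower limit along every ray of the tree. Every torso becomes a plane graph with at most one vortex after the removal of finitely many vertices.
\end{theorem}

Here a torso is the graph induced by a bag, with the adhesion sets made complete. A vortex is a graph with a linear decomposition of finite width, attached in order along a face. Call the removed vertices and the vertices of the vortex \emph{exceptional}. We use only two facts about these torsos.
\begin{itemize}
\item[(V1)] The non-exceptional vertices induce a planar graph.
\item[(V2)] Let $J$ be a connected locally finite subgraph of a torso. If the vertices of $J$ are within bounded distance in $J$ of the exceptional vertices, then $J$ has finite tree-width.
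\end{itemize}
Fact (V2) is derived from Grohe's theorem on local tree-width \cite{Gr} in \cite[Section 3]{M2}. It is stated there for the vortex alone; including the finitely many removed vertices makes no difference, by local finiteness.

\subsection{Planar charts}\label{sec_charts}

In this subsection and the next, the setting is deterministic. Let $\Gamma$ be a connected locally finite graph that has a $\lambda$-rewiring with no $K_\omega$ minor. Put $K=14\lambda^3$, fix $\Delta\ge2$, and let
\begin{equation}\label{defG}
G=\Gamma\bigl[\{x:|B(\Gamma,x,3K)|\le\Delta\}\bigr].
\end{equation}
Then $G$ has degrees at most $\Delta$, and every ball of radius $K$ in $\Gamma$ meets at most $\Delta^2$ edges of $G$. Let $Q$ be an infinite connected induced subgraph of $G$ that is $k$-inseparable in its component of $G$. We assume throughout that $k$ exceeds a constant depending only on $\lambda$ and $\Delta$.

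We will use the following observation. Let $X$ be the set of starting points of $2c+1$ disjoint rays of $Q$, and let $A\subset V(\Gamma)$ satisfy $|\partial_GA|\le c\le k$. Then
\begin{equation}\label{rays}
A\cap Q\text{ is finite}\quad\Longleftrightarrow\quad |A\cap X|\le c.
\end{equation}
Indeed, exactly one of $A$ and $A^c$ has finite intersection with $Q$, and every ray starting on that side must leave it.

A \emph{pattern} is a radius $\rho$ together with a finite rooted graph that has $8\Delta^2+1$ marked vertices. It \emph{occurs} at $z\in Q$ if some rooted isomorphism onto $B(\Gamma,z,\rho)$ takes the marked vertices to starting points of disjoint rays of $Q$. Call $Q$ \emph{rich} if it has a thick end and, for every pattern that occurs in $Q$, there is an $R$ such that the $R$-neighbourhood in $Q$ of the set of occurrences induces a graph with a thick end.

A \emph{chart} consists of a connected locally finite graph $\Pi$ embedded in the sphere, a surjection $\phi:V(\Gamma)\to V(\Pi)$, and for each edge $xy$ of $\Gamma$ a walk $\phi(xy)$ of length at most $K$ from $\phi(x)$ to $\phi(y)$, subject to the following.
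\begin{itemize}
\item[(C1)] Every fibre of $\phi$ has finite boundary in $\Gamma$ and finite intersection with $Q$.
\item[(C2)] Every vertex of $\Pi$ lies on at most $5\Delta^3$ of the nonconstant walks $\phi(e)$, $e\in E(G)$.
\item[(C3)] If $d_\Pi(\phi(x),\phi(y))\le1$, then $x$ and $y$ lie in a connected set $A\subset V(\Gamma)$ such that $\phi(A)\subset B(\Pi,\phi(x),K)$ and the endpoints of $\partial_\Gamma A$ are covered by $K$ balls of radius $K$.
\end{itemize}
By (C3), charts have \emph{path lifting}: if a walk $p$ in $\Pi$ joins $\phi(x)$ to $\phi(y)$, then some path in $\Gamma$ joins $x$ to $y$ and has all its vertices mapped within distance $K$ of $p$.

\begin{proposition}\label{chart}
If $Q$ is rich, then it has a chart.
\end{proposition}

\begin{proof}
In any $\lambda$-rewiring, fix for each edge of $\Gamma$ a \emph{route}, that is, a path of length at most $\lambda$ between its endpoints. Each vertex lies on the routes of at most $\Delta^2$ edges of $G$. So a set $A$ with at most four outside neighbours in the rewiring has $|\partial_GA|\le4\Delta^2$.

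Fix $o\in Q$ and the set $X$ of starting points of $8\Delta^2+1$ disjoint rays of $Q$.

\emph{Step 1: moving away from the vortex.} Let $H_0$ be a $\lambda$-rewiring with no $K_\omega$ minor. Take $\rho$ with $X\subset B(\Gamma,o,\rho)$, and let $Z$ be the set of occurrences of the pattern $(B(\Gamma,o,\rho),X)$. By richness, $Q$ has a connected subgraph $Y$ with a thick end that lies within bounded distance of $Z$. Let $Y'\subset H_0$ be the union of the routes of its edges. The routes have bounded length and bounded overlap, so $Y'$ also has a thick end $\omega$.

Take the decomposition of $H_0$ from Theorem \ref{DT}, and direct each edge of its tree towards $\omega$. A directed ray would provide adhesion sets of bounded size separating any given finite set from $\omega$, which is impossible. So there is a sink. Let $V$ be its bag. Every ray of $\omega$ meets $V$ infinitely often.

The graph $H_0^V$ is a connected locally finite subgraph of the torso. Its connected subgraph $(Y')^{V\cap Y'}$ has a thick end, formed by the traces of the rays of $\omega$. If this subgraph were within bounded distance in $H_0^V$ of the exceptional vertices, then adding shortest paths to them would contradict (V2). So there are vertices $y\in V\cap Y'$ arbitrarily far in $H_0^V$ from all exceptional vertices.

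For such a $y$, choose $z\in Z$ at bounded distance from it, and put $B=B(\Gamma,z,\rho)$. If $y$ is far enough, then there is no exceptional vertex in $V\cap B$, or among the neighbours of any component $A$ of $H_0-V$ that meets $B$. By (V1), $H_0[B]^{V\cap B}$ is planar. Also by (V1), each such $A$ has at most four neighbours, as they form a clique in the torso.

The set $A$ has finite boundary in $\Gamma$ and misses the infinite set $V\cap Y'$, so it misses infinitely many vertices of $Y$. By inseparability $A\cap Q$ is finite. By \eqref{rays}, $A$ contains at most $4\Delta^2$ of the marked vertices of $B$.

\emph{Step 2: passing to the limit.} Transport $H_0[B]$ and $V\cap B$ to $B(\Gamma,o,\rho)$ by the isomorphism. Take a subsequential pointwise limit $(H,P)$ as $\rho\to\infty$. By local finiteness, $H$ is a $\lambda$-rewiring of $\Gamma$. The graph $H^P$ is planar, and each component of $H-P$ contains at most $4\Delta^2$ vertices of $X$, because a violation of either statement has a finite witness. In particular $P\neq\emptyset$, and each component of $H-P$ has at most four neighbours. By \eqref{rays}, each has finite intersection with $Q$.

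\emph{Step 3: the chart.} Let $\Pi=H^P$, with any embedding. Call a vertex \emph{active} if it lies on the route in $H$ of an edge of $G$. An active vertex has at most $\Delta$ neighbours in $H$. Let $\phi$ be the identity on $P$, and let it send each component of $H-P$ to one of its neighbours, an active one if possible. Define $\phi(e)$ by applying $\phi$ to the route of $e$. Property (C1) is clear.

Suppose that $e\in E(G)$ and that $\phi(e)$ is nonconstant and contains $u$. Each component of $H-P$ met by the route of $e$ has a neighbour on this route. So $u$ is active, and the route contains $u$ or a neighbour of a component adjacent to $u$. There are at most $4\Delta+1$ such vertices, which gives (C2).

If $d_\Pi(\phi(x),\phi(y))\le1$, then $x$ and $y$ lie in an $H$-connected set made of at most two vertices of $P$ and three components of $H-P$. Each of its boundary edges in $H$ contains one of at most $14$ vertices. Its $\lambda$-neighbourhood $A$ in $\Gamma$ is connected, and is mapped within distance $\lambda^2+1$ of $\phi(x)$. The endpoints of $\partial_\Gamma A$ are within distance $3\lambda^3$ of those $14$ vertices. This gives (C3).
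\end{proof}

\subsection{Null walks}

From now on $Q$ is rich. We first define its cover without reference to any chart. A \emph{blob} is a connected set $A\subset V(\Gamma)$ such that $A\cap Q$ is finite and the endpoints of $\partial_\Gamma A$ are covered by $2K^2$ balls of radius $K$. Let $\hat x$ be the union of the blobs containing $x$. For a vertex set or walk $S$, put $\hat S=\bigcup_{x\in S}\hat x$. By (C1) and (C3), every chart satisfies
\begin{equation}\label{close}
d_\Pi(\phi(x),\phi(y))\le2K\quad\Longrightarrow\quad y\in\hat x.
\end{equation}

\begin{lemma}\label{blobs}
The set $\hat x$ is a finite union of blobs. So it has finite boundary and finite intersection with $Q$.
\end{lemma}

\begin{proof}
There are countably many blobs containing $x$; list them. If the claim fails, choose a blob $A_n\ni x$ that is not contained in the union of the first $n$. Pass to a pointwise convergent subsequence, and let $A$ be the component of $x$ in the limit. The endpoints of $\partial_\Gamma A$ are again covered by $2K^2$ balls of radius $K$. By \eqref{rays} with $c=2K^2\Delta^2$, applied first to $A_n$ and then to $A$, the set $A\cap Q$ is finite. So $A$ is a blob. Since $\partial_\Gamma A$ is finite and $A_n$ is connected, $A_n\subset A$ for all large $n$ in the subsequence. This is a contradiction.
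\end{proof}

A closed walk $\beta$ in $\Gamma$ is \emph{elementary} if some component of $\Gamma-\hat\beta$ contains all but finitely many vertices of $Q$. A closed walk is \emph{null} if it lies in the normal subgroup of $\pi_1(\Gamma)$ generated by the elementary walks.

Now fix a chart. Put $C=5\Delta^3$.

\begin{lemma}\label{separate}
Suppose that $V(\Pi)\setminus S$ splits into two parts with no edge between them, each containing infinitely many points of $\phi(Q)$. Then $|S|>k/C$.
\end{lemma}

\begin{proof}
Let $A$ be the preimage of one part. Inseparability gives $|\partial_GA|>k$. Each edge of $\partial_GA$ has a nonconstant image that meets $S$. Apply (C2).
\end{proof}

Let $J$ be a finite connected subgraph of $\Pi$. A face of $J$ is \emph{heavy} if it contains infinitely many points of $\phi(Q)$, and \emph{light} otherwise. There is at least one heavy face. Let $\Sigma_J$ be the union of $J$ and its light faces. It is a deformation retract of the sphere punctured once in each heavy face.

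If $J\subset J'$, then $\Sigma_J\subset\Sigma_{J'}$. This inclusion is injective on fundamental groups, because the punctures for $J$ can be chosen in heavy faces of $J'$. Call a closed walk in $\Pi$ \emph{contractible} if it is null-homotopic in $\Sigma_J$ for some, equivalently every, $J$ containing it. These walks form a normal subgroup of $\pi_1(\Pi)$.

\begin{proposition}\label{canonical}
A closed walk $\gamma$ in $\Gamma$ is null if and only if $\phi(\gamma)$ is contractible.
\end{proposition}

\begin{proof}
Let $\beta$ be elementary. By \eqref{close}, the image of any path in $\Gamma-\hat\beta$ is disjoint from $\phi(\beta)$. So $\phi(\beta)$ has only one heavy face, and it is contractible. This proves one direction.

Conversely, suppose that $\phi(\gamma)$ is contractible, and let $J$ be the subgraph that it traces. We subdivide $\Sigma_J$ along many disjoint paths, and show that the resulting faces lift to elementary walks.

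\emph{Step 1: the subdivision.} Call a vertex set in $\Gamma$ or $\Pi$ \emph{negligible} if it has finite boundary and contains finitely many points of $Q$ or $\phi(Q)$, respectively. Negligible sets are preserved by the following operations.
\begin{itemize}
\item Taking bounded neighbourhoods, by local finiteness.
\item Taking preimages under $\phi$, by (C1).
\item Passing from $S$ to $\hat S$, by Lemma \ref{blobs}: a blob that meets $S$ either lies in $S$ or contains an endpoint of $\partial_\Gamma S$.
\item Taking images under $\phi$: by (C3), for all but finitely many $u\in\phi(S)$, the fibres of $u$ and of its neighbours lie in $S$.
\end{itemize}
Let $S$ be the preimage of the $2K$-neighbourhood of $V(\Pi)\cap\Sigma_J$, and let $L$ be the $8K^2$-neighbourhood of $\phi(\hat S)$. Then $L$ is negligible. So $\Pi-L$ has finitely many components. Let $Z_1,\dots,Z_s$ be those that contain infinitely many points of $\phi(Q)$. Together they contain the images of all but finitely many vertices of $Q$.

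Put $n=\lfloor k/C\rfloor$. By Lemma \ref{separate} and Menger's theorem, for each pair $i<j$ there are $n$ disjoint paths from $Z_i$ to $Z_j$ with no inner vertex in $Z_i\cup Z_j$. Add to $J$ all edges of these paths that lie in $\Sigma_J$. We get a finite connected graph $J'$ with $\Sigma_{J'}=\Sigma_J$.

\emph{Step 2: decomposing $\gamma$.} Choose a preimage $\psi(u)$ of each vertex $u$ of $J'$, and extend $\psi$ to edges by path lifting. The walk $\phi(\gamma)$ is a product of conjugates of boundary walks of light faces $f$ of $J'$ and their inverses. So $\psi(\phi(\gamma))$ lies in the normal subgroup generated by the walks $\psi(\partial f)$.

Join each vertex $x$ of $\gamma$ to $\psi(\phi(x))$ by path lifting. Then $\gamma$ differs from $\psi(\phi(\gamma))$ by one closed walk for each edge $xy$ of $\gamma$, and the vertices of that walk are mapped within distance $2K$ of $\phi(x)$.

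It therefore suffices to prove the following. Let $F$ be either the set of boundary vertices of a light face of $J'$, or a single vertex of $J$. Then every closed walk $\beta$ whose vertices are mapped within distance $2K$ of $F$ is elementary. Note that $\beta\subset S$.

\emph{Step 3: a path that avoids $\hat\beta$.} Fix $i<j$. Join the ends of the $n$ paths by a finite tree in $Z_i$ and another in $Z_j$. The resulting graph divides the sphere into $n$ cyclically arranged sectors, each lying between two consecutive paths. A walk in $L$ avoids both trees, so it can pass from one sector to the next only by meeting the path between them.

The light faces of $J'$ are disjoint from the trees and the paths. Hence $F$ lies in the closure of one sector. Number the paths cyclically as $P_1,\dots,P_n$, with this sector between $P_n$ and $P_1$. Put $m=\lfloor n/2\rfloor$. We claim that
\begin{equation}\label{far}
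d_\Pi(P_m,\phi(\hat\beta))>K.
\end{equation}

Otherwise some blob $A$ meets $\beta$ and has $d_\Pi(P_m,\phi(A))\le K$. As $A$ is connected, some walk from $F$ to $P_m$ stays within distance $2K$ of $\phi(A)$. This walk lies in $L$, so it meets at least $m$ of the paths.

Let $P_l$ be one of these. Go from $\phi(A)$ to $P_l$ in at most $2K$ steps, and then follow $P_l$ to $Z_i$. A lift of this walk that starts in $A$ must leave $A$. So there is an endpoint $a_l\in A$ of an edge of $\partial_\Gamma A$ with $d_\Pi(\phi(a_l),P_l)\le3K$.

The vertices $a_l$ are covered by $2K^2$ balls of radius $K$. If $a_l$ and $a_{l'}$ lie in the same ball, then $P_l$ and $P_{l'}$ are joined by a walk through $\phi(a_l)$ of length at most $6K+2K^2\le8K^2$. This walk lies in $L$, so $l$ and $l'$ are at cyclic distance at most $8K^2$. Hence $m\le2K^2(16K^2+1)$. This is false for large $k$, which proves \eqref{far}.

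The sets $Z_1,\dots,Z_s$ and the paths $P_m$ for all pairs form a connected subgraph at distance more than $K$ from $\phi(\hat\beta)$. By path lifting, all vertices mapped into $Z_1\cup\dots\cup Z_s$ lie in one component of $\Gamma-\hat\beta$. So $\beta$ is elementary.
\end{proof}

The next two lemmas are statements about null walks. The chart appears only in their proofs, so it does not matter that it is not invariant.

\begin{lemma}\label{wall}
Let $W\subset Q$ be finite, and put $C'=CK\Delta$.
\begin{itemize}
\item[(a)] If $|W|\le k/C'$, then every closed walk in $G[W]$ is null.
\item[(b)] For every $b$ there is $N=N(b,\lambda,\Delta)$, independent of $k$, with the following property. If $|W|\le bk$, then one can delete at most $N$ edges of $G[W]$ so that all remaining closed walks are null.
\end{itemize}
\end{lemma}

\begin{proof}
Let $J$ be the union of the images of the edges of $G[W]$. It has at most $K\Delta|W|$ edges. Call a cycle of $J$ \emph{essential} if both its sides contain infinitely many points of $\phi(Q)$. All other cycles are contractible. By Lemma \ref{separate}, an essential cycle has length greater than $k/C$. Together with Proposition \ref{canonical}, this proves (a).

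In case (b), $J$ has at most $bC'$ disjoint essential cycles, so at most $bC'$ of its components contain one. Consider such a component. It has at least two heavy faces. By Lemma \ref{separate}, each has more than $k/C$ boundary vertices, so there are at most $2bC'$ of them.

In a plane graph, the maximum number of disjoint cycles separating two faces equals the minimum number of vertices on a curve that joins these faces and meets the graph only in vertices. So any two heavy faces are joined by such a curve through at most $bC'$ vertices. Every essential cycle separates two heavy faces. We obtain a set $U$ of vertices meeting all essential cycles of $J$, whose size is bounded in terms of $bC'$.

Delete the at most $C|U|$ edges of $G[W]$ whose image is nonconstant and meets $U$. The image of a remaining closed walk is constant or avoids $U$, so it is contractible. By Proposition \ref{canonical}, the walk is null.
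\end{proof}

\begin{lemma}\label{width}
Let $F\subset Q$ induce only infinite components. Let $Q'$ be the set of $x\in Q$ with
\[
\hat x\cap F=\emptyset,\qquad |\hat x\cap Q|\le M,\qquad d_Q(x,F)\le M.
\]
Then the cover of $G[Q']$ defined by the null walks has tree-width bounded in terms of $\lambda$, $\Delta$ and $M$.
\end{lemma}

\begin{proof}
Let $\tilde Y$ be a finite connected subgraph of the cover, let $Y$ be its projection, and put $J=\phi(Y)$. By \eqref{close}, the image of $G[F]$ is disjoint from $J$. Each of its components contains infinitely many points of $\phi(Q)$, so it lies in a heavy face of $J$. Thus from each vertex of $J$, some path in $\Pi$ of length at most $R=K(M+1)$ ends in a heavy face. Puncture each heavy face once, away from these paths. The universal cover of the punctured sphere is a plane.

By Proposition \ref{canonical}, $\phi$ lifts to a map from $\tilde Y$ onto a finite graph $\tilde J$ in this plane, and different lifts of one vertex of $Y$ have different images. A component of the preimage of a punctured heavy face is unbounded and disjoint from $\tilde J$. So it lies in the outer face of $\tilde J$. Lifting the paths, we can reach the outer face from each vertex of $\tilde J$ by a curve that passes through at most $R$ vertices and crosses no edge. Hence $\tilde J$ is $(R+1)$-outerplanar, and has tree-width at most $3R+2$ \cite{B}.

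By \eqref{close}, at most $M$ vertices of $Y$ are incident to an edge whose image contains a given vertex of $J$. So each vertex of $\tilde J$ lies on the images of at most $(K+1)\Delta M$ edges of $\tilde Y$. In a tree-decomposition of $\tilde J$, replace each vertex by the endpoints of these edges. This gives a tree-decomposition of $\tilde Y$ of bounded width.
\end{proof}

\subsection{An invariant cover of the whole graph}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $r$ and $\varepsilon$. We delete four invariant edge sets, each incident to $o$ with probability at most $\varepsilon/4$.

\emph{Bounded degree.} The event that $\Gamma$ has a $\lambda$-rewiring with no $K_\omega$ minor does not depend on the root. It is analytic by Theorem \ref{DT}, and hence measurable. By Lemma \ref{rewire}, its probability tends to $1$ as $\lambda\to\infty$. Choose $\lambda$ large, and then $\Delta$ large. Delete all edges if the event fails, and otherwise delete those outside the graph $G$ of \eqref{defG}.

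Apply Section \ref{sec_cuts} to the components of $G$. Put $b=\Delta^{r+1}$, and form the bags, walls and pieces of $\cC_k$ at scale $r$, where $k\ge C'r$ is large and will be fixed in the next step. Walls have at most $bk$ vertices, and pieces are $k$-inseparable. The number of pieces containing a vertex is one more than the number of walls containing it. So the expected number of pieces containing $o$ is at most $1+bk\delta_k<\infty$.

\emph{Walls.} We arrange that every closed walk lying in a wall and in a rich piece of an adjacent bag is null for that piece. By Lemma \ref{wall}(a), nothing needs to be done unless the wall meets the piece in more than $k/C'$ vertices. This happens only for cuts of size greater than $k/(bC')$, and for at most $2bC'$ pieces per cut. In each such case, delete at most $N$ edges as in Lemma \ref{wall}(b), using the labels to choose among the finitely many possibilities. The deleted edges have density at most
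\[
2bC'N\bigl(\delta_k-\delta_{\lfloor k/(bC')\rfloor}\bigr).
\]
The constants $b$, $C'$ and $N$ do not depend on $k$, so this tends to $0$ by Lemma \ref{density}. Fix $k$ for which it is at most $\varepsilon/8$.

\emph{Rich pieces.} A rich piece $Q$ has a thick end, so it is not two-ended. Take the spanning forest of Theorem \ref{forest} in it. Let $F_n$ be the set of vertices that separate at least $n$ vertices from the end of their tree. The sets $F_n$ are nonempty, induce only infinite components, and decrease to the empty set. By Lemma \ref{blobs}, $\hat x\cap Q$ is finite for each $x$. Choose first $n$ and then $M$ large, and let $Q'$ be as in Lemma \ref{width} with $F=F_n$. Then the root of $Q$ lies in $Q'$ with probability as close to $1$ as we wish.

Delete $Q\setminus Q'$, and take the cover defined by the null walks. It is invariant, because null walks are defined from $\Gamma$, $Q$ and $K$ alone. It has bounded tree-width by Lemma \ref{width}. Cycles of length at most $r$ lift to cycles by Lemma \ref{wall}(a).

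\emph{Other pieces.} A piece that is not rich is an increasing union of invariant subgraphs with no thick end. Indeed, either it has no thick end itself, or we take the neighbourhoods of the occurrences of the first pattern, in a fixed enumeration, that violates richness. So these pieces are tame by Lemma \ref{thin}. After a sparse deletion, they have invariant normal covers of bounded tree-width in which all cycles of length at most $\max(r,bk)$ lift to cycles. In particular, all closed walks inside walls lift to closed walks.

Let $D$ be the union of all the deleted sets. Restricted to the remaining edges, the covers of the pieces satisfy the hypotheses of Lemma \ref{glue}. That lemma gives an invariant normal cover of $\Gamma-D$ with bounded tree-width and degrees at most $\Delta$. Every cycle of length at most $r$ in $\Gamma-D$ lies in a piece, so it lifts to a cycle.
\end{proof}

\end{document}
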